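# Sweep maps on noncommutative groups, and inversion in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas and Williams proved that the sweep map on words over $\mathbb Z/m$ is a bijection. We determine all pairs consisting of a group and a total order for which the sweep map is a bijection. They are exactly the cyclically ordered groups, cut at the identity, and they need not be commutative. Bijectivity follows from a more general theorem about semigroups. We also invert the modular sweep map on words of length $N$ in time polynomial in $N$ and $\log m$, using a number of arithmetic operations bounded independently of $m$.

## 1. Introduction

Let $G$ be a group with a total order $<$. We assume no compatibility between the order and the multiplication. In a word $w=(w_1,\dots,w_N)\in G^N$, the *level* of the $t$-th letter is the product $\ell_t=w_1\cdots w_t$. The word $\operatorname{sweep}(w)$ lists the letters of $w$ by decreasing level, with ties read from right to left.

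The map sends the finite set of rearrangements of any word to itself. It is therefore bijective if and only if it is injective.

### Previous results

**Bijectivity.** The main theorem of Thomas and Williams [TW] says that sweep is bijective for $G=\mathbb Z/m$ with the order $0<1<\dots<m-1$. They deduced that the integer sweep maps of Armstrong, Loehr and Warrington [ALW] are bijective, including the zeta map on rational Dyck paths.

Garsia and Xin [GX1] gave a simpler inversion for rational Dyck paths. McCammond, Thomas and Williams [MTW] treated rational parking functions. Wang, Xin and Zhang [WXZ] showed that, for Dyck paths with arbitrary integer steps, ties at level $0$ may be broken by any prescribed permutations. In all these results the weights commute.

**Inversion.** The algorithm of [TW] moves one letter by one level at a time. It makes $\sum_t\ell_t$ moves, which is $N(m-1)/2$ on average and hence exponential in $\log m$.

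For rational Dyck paths with $N$ steps, the bound for the algorithms of [TW, GX1] is $O(N\cdot\mathrm{area})$, as recorded in [GX2]. This is cubic in the worst case. Linear algorithms are known for special families [GX2, XZ]. I know of no earlier general algorithm that is polynomial in $N$ and $\log m$.

### New results

Write $[x,y,z]$ if $x<y<z$ or $y<z<x$ or $z<x<y$. This relation is the *cyclic order* of $<$.

**Theorem A.** *For a group $G$ with a total order, the following are equivalent.*

1. *The sweep map is a bijection of $G^N$ for every $N$.*
2. *The sweep map is injective on $G^2$ and on $G^3$.*
3. *The identity is the least element, and the cyclic order is invariant under left and right multiplication.*

*If $G$ is finite, these conditions hold exactly when $(G,<)$ is isomorphic to $\mathbb Z/m$ with its usual order.*

Thus the theorem of Thomas and Williams is the finite case of (3)⇒(1).

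Condition (3) holds for $\mathbb R/\mathbb Z$, ordered as $[0,1)$. It also holds for every group with a bi-invariant total order $<_0$, if we list first the elements $\ge_0 1$ and then the elements $<_0 1$, each in increasing order. For $\mathbb Z$ this gives the sweep map of [ALW]. Other examples are the free groups and the torsion-free nilpotent groups.

The noncommutative maps cannot be obtained by choosing suitable commutative weights. To see this, take noncommuting $a,b$ in a bi-ordered group and put $k=aba^{-1}b^{-1}$. Choose $d$ larger, for $<_0$, than all of $a^{\pm1},b^{\pm1},k^{\pm1}$. The words
$$(d,a,b,a^{-1},b^{-1})\qquad\text{and}\qquad(d,b,a,b^{-1},a^{-1})$$
have final levels $dk$ and $dk^{-1}$, which lie on opposite sides of $d$. So the last letter is swept before $d$ in exactly one of the two words. With commutative weights, the two words would have the same first level and the same last level, and this could not happen.

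The implication (3)⇒(1) is a special case of a theorem that needs neither inverses nor an order. A *carry* on a semigroup $S$ is a function $c:S\times S\to\{0,1\}$ satisfying the cocycle identity
$$c(a,b)+c(ab,d)=c(b,d)+c(a,bd).\tag{1}$$
The usual carry in addition modulo $m$ is an example.

Given $w\in S^N$ and positions $s<t$, declare
$$s\prec t\ \text{ if }\ c(w_1\cdots w_s,\;w_{s+1}\cdots w_t)=0,\qquad t\prec s\ \text{ otherwise.}$$
By (1), if $c(a,b)=c(ab,d)$, then $c(a,bd)$ has this same value. So $\prec$ has no directed triangle, and it is a total order. Let $\operatorname{sweep}_c(w)$ list the letters in $\prec$-decreasing order.

**Theorem B.** *Let $c$ be a carry on a semigroup $S$. Then $\operatorname{sweep}_c$ is a bijection of $S^N$ for every $N$ if and only if $c(a,b)=c(b,a)$ for all $a,b\in S$.*

Carries pull back along homomorphisms. Taking $S$ free therefore covers alphabets in which distinct letters have equal weights. Section 4 also extends the tie-breaking theorem of [WXZ] to all groups in Theorem A and to all levels.

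In the next theorem, an *operation* is an addition, subtraction, multiplication, division, comparison or floor.

**Theorem C.** *Let $N\ge2$. The sweep map on $(\mathbb R/\mathbb Z)^N$ can be inverted in $O(N^3\log^2N)$ operations. The sweep map on $(\mathbb Z/m)^N$ can be inverted in*
$$O\big(N^2\log N\cdot\min\{\log (Nm),\;N\log N\}\big)$$
*operations on numbers of $O(\log(Nm))$ bits.*

Integer sweep maps reduce to the modular map with any $m>\sum_t|w_t|$ [TW, §6]. They can therefore be inverted in polynomial time when the weights are given in binary. In particular, the zeta map on rational Dyck paths with $N$ steps can be inverted in $O(N^2\log^2N)$ operations.

The proofs do not use the Thomas–Williams theorem. I do not obtain a fast inverse in the noncommutative case.

## 2. Proof of Theorem B

If $c(a,b)=0$ and $c(b,a)=1$, then the distinct words $(a,b)$ and $(b,a)$ both sweep to $(b,a)$. So symmetry is necessary.

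From now on assume that $c$ is symmetric. Given two different words with the same image, we will construct a third word whose number of carries is both at least $k$ and less than $k$.

### 2.1. Counting carries

For a nonempty word $p=(p_1,\dots,p_r)$, let $\langle p\rangle\in S$ be its product, and put
$$\rho(p)=\sum_{j=1}^{r-1}c(p_1\cdots p_j,\;p_{j+1}).$$
Induction on the length of $q$, using (1), gives the following formula for a concatenation:
$$\rho(pq)=\rho(p)+\rho(q)+c(\langle p\rangle,\langle q\rangle).\tag{2}$$
By symmetry of $c$, the number $\rho$ is invariant under cyclic rotation of a word. Hence, if $p$ is obtained by inserting a nonempty word $q$ anywhere in a nonempty word $p'$, then
$$\rho(p)-\rho(p')\in\{\rho(q),\ \rho(q)+1\}.\tag{3}$$
Similar closure conditions, under rotation and concatenation, occur in the theory of games on graphs [AR, K].

### 2.2. Heights

Fix $w\in S^N$ and put $n=N+1$. Write $w(s,t]$ for the factor $(w_{s+1},\dots,w_t)$. Let $r_t\in\{1,\dots,N\}$ be the rank of position $t$ under $\prec$, counted from the bottom. Define the *heights*
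$$h_0=0,\qquad h_t=r_t+n\,\rho(w(0,t])\quad(1\le t\le N).$$
They form a complete residue system modulo $n$. By (2) and the definition of $\prec$,
$$\rho(w(s,t])=\Big\lfloor\frac{h_t-h_s}{n}\Big\rfloor\qquad(0\le s<t\le N).\tag{4}$$
The fraction in (4) is never an integer.

The heights also control the carries of words that are not factors of $w$.

**Lemma 1.** *Let $r\ge1$, and let $0\le s_j<t_j\le N$ for $1\le j\le r$. Put*
$$p=w(s_1,t_1]\cdots w(s_r,t_r],\qquad \theta_j=\frac{h_{t_j}-h_{s_{j+1}}}{n},$$
*where $s_{r+1}=s_1$. Then*
$$\sum_{j=1}^r\lfloor\theta_j\rfloor\ \le\ \rho(p)\ <\ \sum_{j=1}^r\lceil\theta_j\rceil .$$

*Proof.* For $r=1$ this is (4). Let $r\ge2$. After rotating the list of factors, we may assume $s_1\le s_2$.

Replace the first two factors by the single nonempty factor $w(s_1,t_2]$, and call the resulting word $p'$. This deletes $\theta_1$ and leaves the other $\theta_j$ unchanged. By induction, it suffices to prove
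$$\lfloor\theta_1\rfloor\le\rho(p)-\rho(p')\le\lceil\theta_1\rceil .$$
There are three cases.

- If $t_1=s_2$, then $p=p'$ and $\theta_1=0$.
- If $t_1>s_2$, then $p$ is obtained from $p'$ by inserting $w(s_2,t_1]$. By (3) and (4), $\rho(p)-\rho(p')\in\{\lfloor\theta_1\rfloor,\lceil\theta_1\rceil\}$.
- If $t_1<s_2$, then $p'$ is obtained from $p$ by inserting $w(t_1,s_2]$. In the same way, $\rho(p')-\rho(p)\in\{\lfloor-\theta_1\rfloor,\lceil-\theta_1\rceil\}$.

Each case gives the required bounds. ∎

Write $\operatorname{sweep}_c(w)=(v_N,\dots,v_1)$, and set $v_i=v_{i\bmod n}$ for $i\in\mathbb Z\setminus n\mathbb Z$. Then
$$w_t=v_{h_t}.\tag{5}$$
Put $h_n=h_0=0$, and define a permutation $f$ of $\mathbb Z$ by
$$f(h_t+kn)=h_{t-1}+kn\qquad(1\le t\le n,\ k\in\mathbb Z).$$
The difference $f(i)-i$ depends only on $i\bmod n$, and $f$ permutes $h_1,\dots,h_n$. So, for every complete residue system $I$,
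$$\sum_{i\in I}f(i)=\sum_{i\in I}i.\tag{6}$$

**Lemma 2.** *Let $i_0,\dots,i_r\in\mathbb Z\setminus n\mathbb Z$, with $r\ge1$ and $i_r=i_0+kn$. Put $p=(v_{i_1},\dots,v_{i_r})$.*

(a) *If $f(i_j)\le i_{j-1}$ for all $1\le j\le r$, then $\rho(p)\ge k$.*

(b) *If $f(i_j)\ge i_{j-1}$ for all $1\le j\le r$, then $\rho(p)<k$.*

*Proof.* Write $i_j=h_{t_j}+k_jn$ with $1\le t_j\le N$. Then $t_r=t_0$ and $k_r-k_0=k$. Apply Lemma 1 to the one-letter factors $w(t_j-1,t_j]$, whose concatenation is $p$. Up to cyclic reindexing, the numbers $\theta_j$ are
$$\frac{h_{t_{j-1}}-h_{t_j-1}}{n}=\frac{i_{j-1}-f(i_j)}{n}+k_j-k_{j-1}.$$
In case (a) their floors sum to at least $k$. In case (b) their ceilings sum to at most $k$. ∎

### 2.3. Injectivity

Suppose that $w\ne w'$ have the same image $(v_N,\dots,v_1)$. Let $h,f$ and $h',f'$ be their heights and permutations. By (5), $h\neq h'$.

Let $t$ be the largest index with $h_t\ne h'_t$, so that $1\le t\le N$. Exchanging the words if necessary, assume $h_t>h'_t$. Put
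$$R=\{h_{t+1},\dots,h_n\}+n\mathbb Z .$$
Then $n\mathbb Z\subseteq R$ and $h_t\notin R$.

**Claim.** For every integer $y\notin R$ there is an integer $i\notin R$ with $f(i)\le y\le f'(i)$.

The set $I=f^{-1}(\{y-n+1,\dots,y\})$ is a complete residue system. By (6), the $n$ distinct integers $f'(i)$, for $i\in I$, have the same sum as $y-n+1,\dots,y$. So they cannot all be less than $y$. This gives an $i$ with $f(i)\le y\le f'(i)$.

Suppose that $i\in R$, say $i=h_s+kn=h'_s+kn$ with $t<s\le n$. If $s=t+1$, then $f(i)>f'(i)$, a contradiction. If $s>t+1$, then $f(i)=f'(i)\in R$, so $y\in R$, again a contradiction. This proves the claim.

Starting from $i_0=h_t$, the claim gives an infinite sequence of integers outside $R$ with
$$f(i_j)\le i_{j-1}\le f'(i_j)\qquad(j\ge1).$$
Two of its terms are congruent modulo $n$. After discarding an initial segment, we may assume $i_r=i_0+kn$ with $r\ge1$.

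Let $p=(v_{i_1},\dots,v_{i_r})$. Lemma 2(a), applied to $w$, gives $\rho(p)\ge k$. Lemma 2(b), applied to $w'$, gives $\rho(p)<k$. This contradiction shows that $\operatorname{sweep}_c$ is injective. It preserves the finite rearrangement classes, so it is bijective. ∎

*Remark.* For generic letters in $\mathbb R/\mathbb Z$, the uniqueness of the affine permutation $f$ is closely related to Meinrenken's tiling theorem for affine Weyl groups [M].

## 3. Proof of Theorem A

Let $\chi(\cdot)$ be $1$ for a true statement and $0$ for a false one. Put
$$c(a,b)=\chi(ab<a).$$
If $c$ is a carry, then $\operatorname{sweep}=\operatorname{sweep}_c$. The implication (1)⇒(2) is trivial.

### Condition (3) implies condition (1)

By Theorem B, it suffices to show that $c$ is a symmetric carry. Define
$$\omega(x,y,z)=\chi(y<x)+\chi(z<y)-\chi(z<x).$$
This is $0$ if $x=y$, $y=z$ or $[x,y,z]$, and it is $1$ otherwise. Hence $\omega$ is invariant under left and right multiplication. Since $1$ is least, $c(a,b)=\omega(1,a,ab)$. Therefore
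$$c(a,b)+c(ab,d)-c(a,bd)=\omega(a,ab,abd)=\omega(1,b,bd)=c(b,d),$$
so $c$ is a carry.

Suppose that $c(a,b)=0$ and $c(b,a)=1$. Then $a,b\ne1$. Conjugating by $b$ gives $\omega(1,b,ab)=\omega(1,b,ba)=1$. Thus $x=ab$ satisfies
$$1<a<x<b.$$
Left multiplication by $a$ turns $[1,y,b]$ into $[a,ay,x]$. Right multiplication by $b$ turns $[a,y,1]$ into $[x,yb,b]$. So, for every $y$ with $a<y<b$,
$$a<ay<x\qquad\text{and}\qquad x<yb<b.$$
Taking $y=x$ shows that $ax$ and $xb$ both lie strictly between $a$ and $b$. Taking $y=xb$ now gives $axb<x$, while taking $y=ax$ gives $axb>x$. This contradiction shows that $c$ is symmetric.

### Condition (2) implies condition (3)

As at the start of Section 2, injectivity on $G^2$ forces $c(a,b)=c(b,a)$. In particular, $c(1,a)=c(a,1)=0$, so $1$ is least.

Let $1<b<a$. The word $(a,a^{-1},b)$ has levels $a,1,b$, so it sweeps to $(a,b,a^{-1})$. The different word $(b,a^{-1},a)$ has levels $b,ba^{-1},b$. If $ba^{-1}<b$, it also sweeps to $(a,b,a^{-1})$. Injectivity on $G^3$ therefore gives $c(b,a^{-1})=0$, and hence $c(a^{-1},b)=0$. Thus
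$$1<b<a\quad\Longrightarrow\quad a^{-1}<a^{-1}b.\tag{7}$$

For distinct $x,y,z$, let $T(x,y,z)$ mean $x^{-1}y<x^{-1}z$. This relation is left invariant, and for fixed $x$ it is a total order on $G\setminus\{x\}$. By (7), with $b=x^{-1}y$ and $a=x^{-1}z$, the relation $T(x,y,z)$ implies $T(z,x,y)$. So $T$ is invariant under rotation of its arguments.

We claim that $x<y<z$ implies $T(x,y,z)$. For $x=1$ this is the definition. Otherwise, $T(1,y,z)$ and $T(1,x,y)$ rotate to $T(y,z,1)$ and $T(y,1,x)$. Transitivity gives $T(y,z,x)$, and rotation gives $T(x,y,z)$. It follows that $T$ is the cyclic order of $<$, which is therefore left invariant.

For $a,b\ne1$ we now have
$$c(a,b)=0\iff[1,a,ab]\iff[a^{-1},1,b]\iff b<a^{-1}.$$
By symmetry of $c$, we have $b<a^{-1}$ if and only if $a<b^{-1}$. So inversion reverses the order on $G\setminus\{1\}$, and hence reverses the cyclic order. Since $xg=(g^{-1}x^{-1})^{-1}$, right multiplication preserves the cyclic order. This proves (3).

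### Finite groups

Suppose that $G$ is finite and nontrivial and satisfies (3). Let $g$ be the successor of $1$. Left multiplication by $g$ preserves the cyclic order, so it sends every element to its cyclic successor. The elements of $G$ are therefore $1<g<g^2<\dots<g^{m-1}$. Conversely, this order satisfies (3). ∎

## 4. Recovering a word from its levels

Let $G$ satisfy the conditions of Theorem A, and let $v\in G^N$. A permutation $\pi$ of $\{1,\dots,N\}$ assigns levels to the indices by
$$x_{\pi(t)}=v_{\pi(1)}\cdots v_{\pi(t)}.$$
Call $\pi$ *stable* if indices of equal level appear in increasing order in the list $\pi(1),\dots,\pi(N)$. Call $\pi$ a *solution for $v$* if it is stable and $x_1\le\dots\le x_N$. For a solution,
$$\operatorname{sweep}(v_{\pi(1)},\dots,v_{\pi(N)})=(v_N,\dots,v_1).$$
So inverting the sweep map amounts to finding solutions.

Given any $x\in G^N$, draw for each $i$ an arrow, numbered $i$, from $x_i$ to $x_iv_i^{-1}$. Call $x$ *balanced* for $v$ if there is an $s\in G$ with
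$$\operatorname{outdeg}(y)+\chi(y=1)=\operatorname{indeg}(y)+\chi(y=s)\qquad\text{for all }y\in G.$$
This $s$ is unique. The levels of any permutation are balanced.

At each vertex $y\ne1$ with an outgoing arrow, call the outgoing arrow of least index the *first arrow*. The next lemma is the classical tree criterion for Eulerian trails [AB].

**Lemma 3.** *A vector $x$ consists of the levels of a stable permutation if and only if it is balanced and its first arrows contain no directed cycle. The permutation is then unique. To find it, start at $s$, always leave by the unused arrow of largest index, and reverse the resulting list of arrows.*

*Proof.* For a stable permutation, the first arrow at $y$ corresponds to the first visit to $y$. It points to a level that was visited earlier, so the first arrows contain no cycle. Reading the permutation backwards gives exactly the stated walk.

Conversely, suppose that $x$ is balanced, and run the walk until it is stuck, say at $z$. The unused arrows satisfy
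$$\operatorname{outdeg}(y)+\chi(y=1)=\operatorname{indeg}(y)+\chi(y=z).$$
Taking $y=z$ shows that $z=1$ and that no unused arrow meets $1$. The unused arrows therefore have equal indegree and outdegree at every vertex.

If a vertex has an unused outgoing arrow, then its first arrow is unused. The head of that arrow again has an unused outgoing arrow. Continuing gives a cycle of first arrows. So if there is no such cycle, the walk uses every arrow, and its reversal is a stable permutation with levels $x$. ∎

**Corollary 4.** *Let $G$ satisfy the conditions of Theorem A. For each $g\in G$ and $k\ge1$, choose a permutation $\varphi_{g,k}$ of $\{1,\dots,k\}$, with $\varphi_{g,k}(1)=1$ whenever $g\ne1$. Modify the sweep map as follows: if there are $k$ letters of level $g$, number them from left to right and output them in the order $\varphi_{g,k}(k),\dots,\varphi_{g,k}(1)$. The modified map is a bijection of $G^N$.*

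*Proof.* Record, for each level of $w$, the list of its letters from left to right. By Lemma 3, these lists determine $w$. Permuting the lists by the $\varphi_{g,k}$ changes neither balance nor the first arrows. So the permuted lists are those of a word $\Phi(w)$, and $\Phi$ is injective. The modified map is $\operatorname{sweep}\circ\,\Phi$. It is injective and only rearranges letters, so it is bijective. ∎

Up to reversal and sign conventions, the maps of [WXZ] are the restrictions to Dyck paths of the case $G=\mathbb Z$ in which only level $0$ is permuted.

## 5. Proof of Theorem C

We now use additive notation, and order $\mathbb R/M\mathbb Z$ as $[0,M)$. The algorithm solves rounded versions of the problem at increasing precision, following the scaling method for network flows [EK].

### 5.1. Repairing a balanced sequence

Thomas and Williams lower a balanced collection of letters one level at a time. The next lemma performs all such moves at once, using cycle popping [W] and one shortest-path computation.

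**Lemma 5.** *Let $v\in(\mathbb R/M\mathbb Z)^N$. Suppose we are given real numbers $0\le x_1\le\dots\le x_N\le M$ whose residues are balanced for $v$. Then a solution for $v$ can be found in $O(N\log N)$ operations.*

*Proof.* **Step 1: remove cycles.** At each vertex $z\in\mathbb R/M\mathbb Z$, form a stack of the arrows $i$ with $x_i\equiv z$ and $x_i>0$, with the least index on top. Arrows with $x_i=0$ belong to no stack.

While the top arrows contain a simple directed cycle, remove that cycle. Let $C_1,\dots,C_r$ be the removed cycles, in order. Let $C_0$ consist of the remaining indices together with a dummy index $0$, and put $x_0=0$. Write $\kappa(i)=k$ if $i\in C_k$.

The remaining arrows are still balanced. In particular:

(∗) If an arrow of $C_0$ enters a vertex $z\ne0$, then an arrow of $C_0$ leaves $z$.

Every arrow with $x_i=M$ has been removed. Otherwise the stack at $0$ would be nonempty. By (∗), every top arrow would then point to a nonempty stack, and another cycle could be removed.

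**Step 2: lower the cycles.** Consider the system
$$d_0=0,\qquad d_{\kappa(i)}-d_{\kappa(i-1)}\le x_i-x_{i-1}\quad(1\le i\le N).\tag{8}$$
Form the digraph on $\{0,\dots,r\}$ with an arc $\kappa(i-1)\to\kappa(i)$ of length $x_i-x_{i-1}\ge0$ for each $i$. Every vertex is reachable from $0$. The distances $d_k$ from $0$ form the componentwise greatest vector satisfying (8).

If $i$ was removed and $i-1\in C_0$, then $x_{i-1}<x_i$. Indeed, otherwise $i-1$ would have been above $i$ in the same stack. So $(0,\varepsilon,\dots,\varepsilon)$ satisfies (8) for small $\varepsilon>0$. Hence $d_k>0$ for all $k\ge1$.

Put $y_i=x_i-d_{\kappa(i)}$. By (8), and because all arrows with $x_i=M$ were removed,
$$0=y_0\le y_1\le\dots\le y_N<M.$$
We have only translated cycles, so $y$ is balanced.

**Step 3: the first arrows of $y$ contain no cycle.** Order the classes $C_k$ lexicographically by $(d_k,k)$. We first show:

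(∗∗) If $1\le i<j$ and $y_i=y_j$, then the class of $i$ is at most the class of $j$.

Indeed, $d_{\kappa(j)}-d_{\kappa(i)}=x_j-x_i\ge0$. If equality holds, then either both indices lie in $C_0$, or both were removed from the same stack, with $i$ removed first.

Now suppose that $Z$ is a cycle of first arrows of $y$. It avoids the vertex $0$. Let $i\in Z$ have head $z$. The class of $i$ contains an arrow leaving $z$, either because the class is a cycle or by (∗). The next arrow of $Z$ has the least index among the arrows leaving $z$. By (∗∗), its class is at most the class of $i$. Going around $Z$, we conclude that $Z$ lies in a single class $C_k$.

If $k=0$, the arrows of $Z$ were not moved, and each was on top of its stack at the end of Step 1. This contradicts the termination of that step.

If $k\ge1$, then $Z=C_k$, because $C_k$ is a simple cycle. Each $i\in C_k$ is then the least index at a nonzero level, so $y_{i-1}<y_i$. Thus every inequality in (8) with $\kappa(i)=k$ is strict, and $d_k$ can be increased. This contradicts the maximality of $d$.

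Lemma 3 now gives a solution with levels $y$.

**Cost.** Sorting identifies the endpoints of all arrows in $O(N\log N)$ operations.

Step 1 then takes $O(N)$ operations, as follows. Grow a path along top arrows. When the path meets itself, remove the cycle and continue from the meeting point. When it reaches an empty stack or a finished vertex, mark its vertices finished and start again at an unfinished vertex. A finished vertex can never lie on a cycle of top arrows, and each arrow is traversed at most once.

Step 2 takes $O(N\log N)$ operations by Dijkstra's algorithm. The same bound covers the walk of Lemma 3. ∎

*Example.* Take $M=5$, $v=(1,2,4,1,3,3,1)$ and $x=(0,1,2,3,3,4,4)$. The removed cycles are $\{2,6\}$ and $\{3,4\}$, at distances $1$ and $2$. So $y=(0,0,0,1,3,3,4)$. This is the successful partition $1|33|\cdot|1|421$ in the running example of [TW].

### 5.2. Changing one letter by one

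Let $e_a$ denote the $a$-th unit vector.

**Lemma 6.** *Let $M$ be a positive integer. From a solution for $v\in(\mathbb Z/M)^N$, one can find a solution for $v+e_a$, or for $v-e_a$, in $O(N\log N)$ operations.*

*Proof.* Let $\pi$ be the given solution, with levels $x_i\in\{0,\dots,M-1\}$. Add $1$ to $x_a$, and to $x_i$ for each $i$ that comes after $a$ in $\pi$. Modulo $M$, the resulting numbers $x_i'$ are the levels of $\pi$ for $v+e_a$. So they are balanced, and they lie in $[0,M]$.

They are also weakly increasing. Let $i<j$. If $x_i<x_j$, then $x_i'\le x_j'$ by integrality. If $x_i=x_j$, then $j$ comes after $i$ in $\pi$ by stability, so $x_j$ is increased whenever $x_i$ is. Lemma 5 therefore gives a solution for $v+e_a$.

For subtraction, define $v_i^*=-v_{N+1-i}$. The numbers $M-x_{N+1-i}$ are weakly increasing, lie in $[0,M]$, and are balanced for $v^*$. So Lemma 5 converts a solution for any vector $v$ into a solution for $v^*$. Now use
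$$v-e_a=(v^*+e_{N+1-a})^*.\qquad∎$$

### 5.3. Reducing the error

Fix $\alpha\in[0,1)^N$. We seek a solution for $\alpha$ in $\mathbb R/\mathbb Z$. The case of $\mathbb Z/m$ is obtained by dividing the letters by $m$.

A *draft* is a permutation $\pi$ together with real numbers $X_1,\dots,X_N$ such that
$$X_{\pi(t)}\equiv\alpha_{\pi(1)}+\dots+\alpha_{\pi(t)}\pmod1\qquad(1\le t\le N).$$
Put $X_0=0$ and $X_{N+1}=1$. The *defect* of the draft is
$$D=\max_{0\le i\le j\le N+1}(X_i-X_j)\ \ge0 .$$
Any permutation, with all $X_i$ chosen in $[0,1)$, gives a draft with $D<1$. If $D=0$, then Lemma 5 with $M=1$ gives a solution.

**Lemma 7.** *From a draft of defect $D\in(0,1)$, one can compute a draft of defect at most $D/N$ in $O(N^2\log^2N)$ operations.*

*Proof.* **Round.** Let $M=\lfloor1/D\rfloor$, so that $1/(2D)\le M\le1/D$. For $0\le i\le N$, put
$$Y_i=\min\{1,\ \max(X_0,\dots,X_i)\},\qquad x_i=\lfloor MY_i\rfloor .$$
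The $Y_i$ are weakly increasing in $[0,1]$, and $|Y_i-X_i|\le D$. Hence
$$0=x_0\le x_1\le\dots\le x_N\le M,\qquad |x_i-MX_i|<2.$$
With $\pi(0)=0$, define $v\in(\mathbb Z/M)^N$ by $v_{\pi(t)}=x_{\pi(t)}-x_{\pi(t-1)}$. Then $x$ is balanced for $v$, so Lemma 5 gives a solution for $v$.

Each $v_i$ is congruent modulo $M$ to an integer within $4$ of $\lfloor M\alpha_i\rfloor$. At most $4N$ applications of Lemma 6 therefore give a solution for $\lfloor M\alpha\rfloor$ modulo $M$, where floors are taken coordinatewise.

**Refine.** A solution for $\lfloor M\alpha\rfloor$ modulo $M$ is also a solution for $2\lfloor M\alpha\rfloor$ modulo $2M$. At most $N$ applications of Lemma 6 turn it into a solution for $\lfloor2M\alpha\rfloor$ modulo $2M$. Double $M$ in this way until $M\ge N^2/D$. This takes $O(\log N)$ doublings.

**Lift.** Let $\pi'$ be the final solution, with levels $x'_i\in\{0,\dots,M-1\}$. Define
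$$X'_{\pi'(t)}=\frac1M\Big(x'_{\pi'(t)}+\sum_{s\le t}\big(M\alpha_{\pi'(s)}-\lfloor M\alpha_{\pi'(s)}\rfloor\big)\Big).$$
Then $(\pi',X')$ is a draft, and $0\le X'_i-x'_i/M<N/M$. The numbers $x'_i/M$ are weakly increasing in $[0,1)$. So the new defect is at most $N/M\le D/N$.

In total we used Lemmas 5 and 6 $O(N\log N)$ times, which gives the stated cost. ∎

### 5.4. The number of rounds

Start with a draft of defect less than $1$, and apply Lemma 7 as long as the defect is positive. Suppose that the first $q$ defects $D_1,\dots,D_q$ are positive. They satisfy $D_k\ge ND_{k+1}$. We bound $q$ in two ways.

First, suppose that all $\alpha_i$ lie in $\frac1m\mathbb Z$. Then so do all the defects. Hence $D_q\ge1/m$, and
$$q\le1+\frac{\log m}{\log N}.\tag{9}$$

Second, for arbitrary real $\alpha$, we use an argument of Goemans (see [R]). Put $n=N+1$. Each $D_k$ has the form $\sum_i\varepsilon_i\alpha_i+z$, with $\varepsilon_i\in\{0,\pm1\}$ and $z\in\mathbb Z$. Since $0<D_k<1$, we have $|z|\le n$. Thus $D_k=b_k\cdot(\alpha,1)$ for some $b_k\in\mathbb Z^n$ whose entries have absolute value at most $n$.

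The linear system
$$(b_k-Nb_{k+1})\cdot\xi\ge0\quad(1\le k<q),\qquad b_q\cdot\xi=1$$
is satisfied by $\xi=(\alpha,1)/D_q$. Its coefficients are integers of absolute value at most $n^2$.

A minimal face of this polyhedron is an affine subspace defined by some of the constraints, taken as equations. Choose an independent subsystem of these equations and set the free variables to zero. Cramer's rule gives a feasible $\xi$ with $|\xi_i|\le n!\,n^{2n}\le n^{3n}$ for all $i$. For this point,
$$N^{q-1}\le b_1\cdot\xi\le n^{3n+2}.$$
Since $n\le N^2$, we conclude that
$$q\le6N+11.\tag{10}$$

The process therefore reaches defect $0$, and one more application of Lemma 5 gives a solution. Multiplying the cost in Lemma 7 by the bounds (9) and (10) gives both operation counts in Theorem C.

Finally, suppose the letters lie in $\mathbb Z/m$. Every modulus used is less than $2N^2/D\le2N^2m$, and every draft coordinate is a multiple of $1/m$ in $[0,2]$. So all numbers in the computation have $O(\log(Nm))$ bits. This completes the proof of Theorem C. ∎
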